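\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{The Kuranishi space of some Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a vector bundle of rank at least two on a smooth complex projective curve of genus $g$, and let $\Q$ be the Quot scheme of its torsion quotients of length $d$. Biswas, Gangopadhyay and Sebastian computed the vector spaces $H^i(\Q,T_\Q)$. We determine the whole Kodaira--Spencer dg Lie algebra of $\Q$ up to quasi-isomorphism, in every genus and also for nested Quot schemes. We deduce equations for the Kuranishi space of $\Q$, and construct the Kuranishi family when $g\geq 2$. For $d,g\geq 2$, the variety $\Q$ is unobstructed if and only if $E$ is simple.
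\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a connected smooth complex projective curve $C$ of genus $g$, a vector bundle $E$ of rank $r\geq 2$ on $C$, and an integer $d\geq 1$. The torsion quotients of $E$ of length $d$ form a smooth projective variety $\Q=\Q(E,d)$ of dimension $rd$, with a Hilbert--Chow morphism $\phi:\Q\to C^{(d)}$ to the symmetric product. The purpose of this paper is to determine the deformations of $\Q$ to all orders.

In rank one the Quot scheme is $C^{(d)}$. Its deformations were studied by Kempf \cite{Kem} and Fantechi \cite{Fan}; for non-hyperelliptic $C$ they all come from deformations of $C$. In higher rank, the vector fields on $\Q$ were described in \cite{BDH} and, under mild assumptions on $E$, in \cite{Gan}. Let $At(E)$ be the Atiyah bundle of $E$ and put $at(E)=At(E)/\OO_C$; this is an extension of $T_C$ by $ad(E)$. Biswas, Gangopadhyay and Sebastian \cite[Theorems 1.1 and 1.2]{BGS1} proved for $g\geq 2$ that $R\phi_*T_\Q$ is the secant bundle $Sec^d(at(E))$. They deduced an isomorphism of graded vector spaces
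\begin{equation}\label{eq:BGS}
H^\bullet(\Q,T_\Q)\;\cong\; H^\bullet(C,at(E))\otimes{\textstyle\bigwedge^{\leq d-1}}H^1(C,\OO_C).
\end{equation}
In the sequel \cite{BGS2} they realized every class in $H^1(\Q,T_\Q)$ by a first order deformation built from a bundle on the universal divisor. More recently, Bansal, Sarkar and Vats obtained Torelli theorems for $\Q$ \cite{BSV1} and computed the endomorphisms of $T_\Q$ \cite{BSV2}.

For $d,g\geq2$, formula \eqref{eq:BGS} shows that $H^2(\Q,T_\Q)$ is never zero. It does not tell which first order deformations extend, and to our knowledge this question has remained open. The answer is encoded in the Kodaira--Spencer dg Lie algebra $KS_\Q=A^{0,\bullet}(\Q,T_\Q)$. Our main result lifts \eqref{eq:BGS} to this level (see Theorem \ref{thm:KS}).

\begin{theorem}\label{thm:A}
For all $g\geq 0$ and $d\geq 1$, the dg Lie algebras
\[
KS_\Q\qquad\text{and}\qquad A^{0,\bullet}(C,at(E))\otimes{\textstyle\bigwedge^{\leq d-1}}H^1(C,\OO_C)
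\]
are quasi-isomorphic. The last factor is the exterior algebra modulo its elements of degree at least $d$.
\end{theorem}

The Kuranishi space $B$ of $\PP(E)$ is smooth, and it parametrizes projective bundles $\PP(E_b)\to C_b$. The Kuranishi space of $\Q$ is obtained from it as follows (see Theorems \ref{thm:Kur} and \ref{thm:family}).

\begin{theorem}\label{thm:B}
Let $d\geq 2$. The Kuranishi space of $\Q$ is the germ at the origin of the complex space of tuples
\[
(b,\theta_1,\dots,\theta_g),\qquad b\in B,\quad \theta_i\in H^0(C_b,at(E_b)),
\]
subject to no further condition if $d=2$, and to the conditions $[\theta_i,\theta_j]=0$ if $d\geq 3$. For $g\geq 2$, the fibers of the Kuranishi family are the twists of $\Q(E_b,d)$ by explicit vector bundles on the universal divisor of $C_b$.
\end{theorem}

This has the following consequences (see Section \ref{sec:obs}, which also treats $g\leq 1$).

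\begin{corollary}\label{cor:C}
Let $d,g\geq 2$.
\begin{enumerate}
\item The variety $\Q$ is unobstructed if and only if $E$ is simple. If $E$ is not simple, the Kuranishi space is reducible.
\item If $d\geq 3$, the fiber over $(b,\theta)$ is the Quot scheme of a bundle of rank at least two on a curve if and only if $\theta=0$.
\item If $d\geq 3$ and $E=\OO_C^{\oplus r}$, every singularity of $\mathrm{Hilb}^r(\mathbb A^g)$ occurs, up to a smooth factor, at points of the Kuranishi space arbitrarily close to the origin.
\end{enumerate}
\end{corollary}

We work throughout with the nested Quot scheme $\Q(E,\bd)$, $\bd=(d_1,\dots,d_k)$, which maps to $Y=\prod_jC^{(d_j)}$. Let $\Sigma\subset C\times Y$ be the sum of the $k$ universal divisors. Both the main theorem of \cite{BGS1} and Theorem \ref{thm:A} are cases $k=1$ of the next statement (see Theorems \ref{thm:push} and \ref{thm:KS}).

\begin{theorem}\label{thm:D}
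Let $\Q=\Q(E,\bd)$, with $g$ and $\bd$ arbitrary. Then
\begin{enumerate}
\item $\phi_*T_\Q\cong Sec^{\bd}(at(E))$ and $R^i\phi_*T_\Q=0$ for $i>0$;
\item $KS_\Q$ is quasi-isomorphic to $A^{0,\bullet}(C,at(E))\otimes_{H^\bullet(C,\OO_C)}H^\bullet(\Sigma,\OO_\Sigma)$.
\end{enumerate}
\end{theorem}

Several ideas are borrowed. Passing to flags of quotients comes from \cite{BGS1} and, in global form, from Krug \cite{Kr}. Deforming $\Q$ by means of bundles on $\Sigma$ is the idea of \cite{BGS2}. Antiholomorphic forms were used by Manetti \cite{Man1} to compute the Kodaira--Spencer algebra of a product of K\"ahler manifolds. The prototype of our obstructions is the example of Kodaira and Spencer \cite{KS}, the product of a torus with $\PP^1$.

The paper is arranged as follows. Section 2 constructs a map from $Sec^{\bd}(at(E))$ to $\phi_*T_\Q$ that respects brackets, and Section 3 shows that it is an isomorphism; this does not rely on the main theorem of \cite{BGS1}. Section 4 represents $H^\bullet(\Sigma,\OO_\Sigma)$ by antiholomorphic forms. Section 5 computes $KS_\Q$, and Section 6 contains the applications to deformations.

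\section{Vector fields on nested Quot schemes}

\subsection{Notation}
Let $\bd=(d_1,\dots,d_k)$ be positive integers with sum $d$. From now on $\Q=\Q(E,\bd)$ parametrizes the chains
\[
E=A_0\supset A_1\supset\dots\supset A_k
\]
in which $A_{j-1}/A_j$ is torsion of length $d_j$. It is a tower of relative Quot schemes, hence a smooth irreducible projective variety of dimension $rd$; see \cite{MR}. Let $\mc A_0\supset\dots\supset\mc A_k$ be the universal bundles on $C\times\Q$, and put $\mc B_j=\mc A_0/\mc A_j$. The divisors of the sheaves $A_{j-1}/A_j$ define
\[
\phi:\Q\longrightarrow Y:=\prod_{j=1}^kC^{(d_j)},\qquad \Phi:=\mathrm{Id}_C\times\phi .
\]
Let $\Sigma_j\subset C\times Y$ be the pullback of the universal divisor in $C\times C^{(d_j)}$, and let $\Sigma=\sum_j\Sigma_j$, with projections
\[
p:\Sigma\longrightarrow C,\qquad q:\Sigma\longrightarrow Y .
\]
The map $q$ is finite and flat of degree $d$. For a vector bundle $G$ on $C$ put $Sec^{\bd}(G)=q_*p^*G$. The ideal of $\Phi^{-1}(\Sigma)$ is the Fitting ideal of $\mc B_k$, so it annihilates every $\mc B_j$.

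Consider the vector bundles
\[
M_j=\pr_{\Q*}\sHom(\mc A_j,\mc B_j),\qquad N_j=\pr_{\Q*}\sHom(\mc A_{j+1},\mc B_j)
\]
on $\Q$. There are a restriction map $M_j\to N_j$ and a surjection $M_{j+1}\to N_j$. The scheme $\Q$ is cut out in $\prod_j\Q(E,d_1+\dots+d_j)$ by the vanishing of the maps $\mc A_{j+1}\to\mc B_j$. So the differences of these two maps give an exact sequence
\begin{equation}\label{eq:tangent}
0\longrightarrow T_\Q\longrightarrow\bigoplus_{j=1}^kM_j\longrightarrow\bigoplus_{j=1}^{k-1}N_j\longrightarrow 0 .
\end{equation}

\subsection{The action of the Atiyah bundle}
For a vector bundle $\mc E$ on $C\times S$, let $At_C(\mc E)$ be the sheaf of $\OO_S$-linear differential operators on $\mc E$ of order at most one with scalar symbol. Put $at_C(\mc E)=At_C(\mc E)/\OO$. For a subsheaf $\mc A\subset\mc E$, the Leibniz rule shows that
\begin{equation}\label{eq:xi}
\xi:at_C(\mc E)\longrightarrow\sHom(\mc A,\mc E/\mc A),\qquad \xi(a)(s)=-a(s)\bmod\mc A,
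\end{equation}
is well defined and $\OO$-linear.

Suppose that $S$ is smooth, and let $\pi:P=\PP(\mc E)\to C\times S$ be the relative Quot scheme of length one quotients. For its universal subsheaf, the target of \eqref{eq:xi} is $T_{P/S}$, placed on the graph of $P\to C$. The map $\xi$ then induces the familiar isomorphism
\begin{equation}\label{eq:one}
at_C(\mc E)\xrightarrow{\ \sim\ }R\pi_*T_{P/S};
\end{equation}
compare \cite[Sections 2--4]{BGS1}. Indeed, $\xi$ identifies $ad(\mc E)$ with $R\pi_*T_\pi$ and induces the identity of $T_C$. The sign in \eqref{eq:xi} makes \eqref{eq:one} preserve Lie brackets.

Write $\fa=at(E)$. Apply \eqref{eq:xi} to each $\mc A_j\subset\mc A_0$. The resulting maps vanish on $\fa(-\Sigma)$ and are compatible with \eqref{eq:tangent}, so they define
\[
\alpha:Sec^{\bd}(\fa)\longrightarrow\phi_*T_\Q .
\]
For an open set $U\subset C$ in the analytic topology, let $Y_U\subset Y$ consist of the tuples of divisors supported in $U$. A section $a\in\fa(U)$ gives a vector field $\alpha(a)$ on $\phi^{-1}(Y_U)$.

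\begin{lemma}\label{lem:alpha}
The map $\alpha$ is an isomorphism over a dense open subset of $Y$. For $a,a'\in\fa(U)$ we have $[\alpha(a),\alpha(a')]=\alpha([a,a'])$.
\end{lemma}

\begin{proof}
Where the total divisor is reduced, $\phi$ is locally the product of $d$ copies of $\PP(E)\to C$, and $\alpha$ is the sum of $d$ copies of \eqref{eq:one}. This proves both assertions over that locus. Its inverse image is dense in $\Q$, so the identity of vector fields holds everywhere.
\end{proof}

\section{Direct image of the tangent bundle}

Let $\mc F_j=\Q(E,(1,\dots,1))$ be the variety of complete flags of length $j$. Thus $\mc F_j=\PP(\mc A_{j-1})$ is a $\PP^{r-1}$-bundle over $C\times\mc F_{j-1}$. Put $\mc F=\mc F_d$, and let
\[
\nu:\mc F\to C^d,\qquad \psi:\mc F\to\Q,\qquad \sigma:C^d\to Y
\]
be the natural maps. Note that $\sigma$ is finite and faithfully flat. For $k=1$ the following lemma is in \cite[Section 4]{Kr}.

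\begin{lemma}\label{lem:flag}
For a perfect complex $G$ on $\Q$, the natural map $\sigma^*R\phi_*G\to R\nu_*L\psi^*G$ is an isomorphism. The same holds after taking the product of all the spaces with $C$.
\end{lemma}

\begin{proof}
Let $W=\Q\times_YC^d$ and let $\tau:\mc F\to W$ be the natural map. By flat base change and the projection formula, it suffices to prove $R\tau_*\OO_{\mc F}=\OO_W$.

The scheme $W$ is Gorenstein of pure dimension $rd$, because $\sigma$ is a finite flat morphism of smooth varieties. The map $\tau$ is surjective, since a torsion sheaf has a composition series with any prescribed order of the supports. Let $W^\circ\subset W$ be the open set where every $A_{j-1}/A_j$ is cyclic. There each $\mc A_{j-1}/\mc A_j$ is a line bundle on its divisor, and a complete flag in it amounts to an expression of that divisor as an ordered sum of sections. So $\tau$ is an isomorphism over $W^\circ$.

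The map $\nu$ is smooth with irreducible fibers. The complement of $\tau^{-1}(W^\circ)$ lies over the big diagonal. It contains no fiber of $\nu$: if $E\to L$ is a line bundle quotient, the inverse images of the sheaves $L(-x_1-\dots-x_i)$ form a flag with cyclic subquotients. Hence this complement has codimension at least two, and so does $W\setminus W^\circ$. It follows that $W$ is normal, that $\tau_*\OO_{\mc F}=\OO_W$, and that $K_{\mc F}\cong\tau^*K_W$. The Grauert--Riemenschneider theorem \cite[Theorem 4.3.9]{Laz} gives $R^i\tau_*K_{\mc F}=0$ for $i>0$, and therefore $R^i\tau_*\OO_{\mc F}=0$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $G$ be a perfect complex on $C\times\Q$ that is pulled back from $C\times\Q(E,(d_1,\dots,d_{j-1}))$. Then
\[
R\Phi_*\big((\mc A_j^\vee/\mc A_{j-1}^\vee)\otimes^LG\big)=0 .
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:flag}, and filter the pullback of $\mc A_j^\vee/\mc A_{j-1}^\vee$ by the steps of the complete flag. This reduces us to $\Q=\mc F$. Now factor $\Phi$ as
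\[
C\times\mc F\longrightarrow C\times\mc F_j\times C^{d-j}\longrightarrow C\times\mc F_{j-1}\times C^{d-j+1}\longrightarrow C\times C^d .
\]
The first map is a tower of projective bundles, and our complex is pulled back from its target. The second is a $\PP^{r-1}$-bundle, and $G$ is pulled back from its target. The sheaf $\mc A_j^\vee/\mc A_{j-1}^\vee=\mathscr{E}xt^1(\mc A_{j-1}/\mc A_j,\OO)$ is a line bundle on the divisor $\{x=x_j\}$, of degree $-1$ on the fibers $\PP^{r-1}$. As $r\geq2$, its derived direct image under the second map vanishes.
\end{proof}

The sheaf $\mc D$ in the next proof appears as a pushout in the proof of the main theorem of \cite{BGS1}.

\begin{lemma}\label{lem:step}
Let $\mc E$ be a bundle of rank $r$ on $C\times S$, with $S$ smooth. Let $P=\PP(\mc E)$, and let $\mc A\subset\mc E_P$ be the universal subsheaf on $C\times P$. Put $\Pi=\mathrm{Id}_C\times\pi:C\times P\to C\times C\times S$, and let $\Delta\subset C\times C\times S$ be the diagonal. Then
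\[
R\Pi_*at_C(\mc A)\cong\pr_{13}^*at_C(\mc E)\otimes\OO(-\Delta).
\]
\end{lemma}

\begin{proof}
Consider the $\OO_P$-linear operators $\mc A\to\mc E_P$ of order at most one whose symbol is a section of $T_C$ times the inclusion. Let $\mc D$ be their sheaf modulo the multiples of the inclusion. It is an extension of $T_C$ by $\sHom(\mc A,\mc E_P)/\OO$, and there are exact sequences
\begin{gather*}
0\longrightarrow at_C(\mc E_P)\longrightarrow\mc D\longrightarrow(\mc A^\vee/\mc E_P^\vee)\otimes\mc E_P\longrightarrow0,\\
0\longrightarrow at_C(\mc A)\longrightarrow\mc D\longrightarrow\sHom(\mc A,\mc E_P/\mc A)\longrightarrow0 .
\end{gather*}
As in Lemma \ref{lem:dual}, $R\Pi_*$ kills the last term of the first sequence. Hence $R\Pi_*\mc D=\pr_{13}^*at_C(\mc E)$. The composite of $at_C(\mc E_P)\to\mc D$ with the surjection in the second sequence is $-\xi$. So by \eqref{eq:one}, applying $R\Pi_*$ to that surjection gives, up to sign, the restriction of $\pr_{13}^*at_C(\mc E)$ to $\Delta$. The lemma follows.
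\end{proof}

\begin{theorem}\label{thm:push}
The map $\alpha$ is an isomorphism, and $R^i\phi_*T_\Q=0$ for $i>0$.
\end{theorem}

\begin{proof}
First let $\Q=\mc F$. The bundle $T_{\mc F}$ has a filtration whose quotients are the pullbacks of the bundles $T_{\mc F_j/\mc F_{j-1}}$. By \eqref{eq:one}, the derived direct image of $T_{\mc F_j/\mc F_{j-1}}$ on $C\times\mc F_{j-1}$ is $at_C(\mc A_{j-1})$. Applying Lemma \ref{lem:step} $j-1$ times, we find that $R\nu_*$ of the $j$-th quotient is the vector bundle
\[
G_j=\pr_j^*\fa\otimes\OO\Big(-\sum_{i<j}\Delta_{ij}\Big)
\]
on $C^d$, in degree zero. Here $\Delta_{ij}=\{x_i=x_j\}$. So the higher direct images of $T_{\mc F}$ vanish, and $\nu_*T_{\mc F}$ is an iterated extension of the $G_j$. The secant bundle is also an iterated extension of the $G_j$, because $\OO_\Sigma$ is filtered with quotients $\OO(-\Sigma_1-\dots-\Sigma_{j-1})|_{\Sigma_j}$. Hence $\det\alpha$ is a section of a trivial line bundle on $C^d$. It is nonzero by Lemma \ref{lem:alpha}, so $\alpha$ is an isomorphism.

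Now let $\bd$ be arbitrary. By Lemma \ref{lem:dual} with $G=\mc B_j$, the map $M_j\to N_j$ becomes an isomorphism after applying $R\phi_*$. By \eqref{eq:tangent}, the cone of the projection $T_\Q\to M_k$ is the complex
\[
\bigoplus_{j<k}M_j\longrightarrow\bigoplus_{j<k}N_j .
\]
Its differential is triangular, with diagonal entries $M_j\to N_j$. Therefore
\[
R\phi_*T_\Q\xrightarrow{\ \sim\ }R\phi_*M_k .
\]
The same argument on $\mc F$ gives $R\nu_*T_{\mc F}\xrightarrow{\sim}R\nu_*\psi^*M_k$. The formation of \eqref{eq:xi} and of the secant bundle commutes with base change. So by Lemma \ref{lem:flag}, the pullback under $\sigma$ of $Sec^{\bd}(\fa)\to R\phi_*M_k$ is the corresponding map for $\mc F$, which is an isomorphism. As $\sigma$ is faithfully flat, the theorem follows.
\end{proof}

\section{Cohomology of the universal divisor}

Put $V=H^1(C,\OO_C)$ and $H=H^\bullet(C,\OO_C)=\C\oplus V$. By the K\"unneth formula,
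\[
\Lambda:=H^\bullet(Y,\OO_Y)=\bigotimes_{j=1}^k{\textstyle\bigwedge^{\leq d_j}}V ;
\]
see \cite{Mac}. Let $\Lambda^{<d}$ be the subspace of elements of degree less than $d$.

\begin{lemma}\label{lem:sigma}
For every vector bundle $G$ on $C$, restriction from $C\times Y$ gives a bijection
\[
H^\bullet(C,G)\otimes\Lambda^{<d}\xrightarrow{\ \sim\ }H^\bullet(\Sigma,p^*G).
\]
\end{lemma}

\begin{proof}
It suffices to show that $\Lambda^{<d}\otimes\OO_C\to Rp_*\OO_\Sigma$ is an isomorphism. Since $p$ is flat, this can be checked on each fiber $\Sigma_x\subset Y$. The ideal $\OO_Y(-\Sigma_x)$ is the sheaf of invariants of $\sigma_*(\OO_C(-x)^{\boxtimes d})$ under the product of symmetric groups. As $H^0(C,\OO_C(-x))=0$, its cohomology is $\bigotimes_j\bigwedge^{d_j}H^1(C,\OO_C(-x))$, placed in degree $d$. This maps isomorphically onto $\Lambda^d$, because $H^1(C,\OO_C(-x))\to V$ is bijective. Hence $\Lambda^{<d}\to H^\bullet(\Sigma_x,\OO)$ is bijective.
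\end{proof}

Together with Theorem \ref{thm:push}, this gives
\begin{equation}\label{eq:coh}
H^\bullet(\Q,T_\Q)\cong H^\bullet(\Sigma,p^*\fa)\cong H^\bullet(C,\fa)\otimes\Lambda^{<d}.
\end{equation}

From here on we use the analytic topology. For a complex manifold $X$, let $\bO_X$ be the sheaf of dg algebras of antiholomorphic forms. If $X$ is projective, its global sections are closed, and Hodge theory identifies their algebra with $H^\bullet(X,\OO_X)$. In this way we regard $H$, $\Lambda$ and $H\otimes\Lambda$ as algebras of forms on $C$, $Y$ and $C\times Y$.

Each $\Sigma_j$ is smooth. Let $\bO_\Sigma$ be the quotient of $\bO_{C\times Y}$ by the dg ideal of forms whose pullback to every $\Sigma_j$ is zero. This is a sheaf of dg algebras on $\Sigma$. Let $R\subset\Gamma(\Sigma,\bO_\Sigma)$ be the image of $H\otimes\Lambda$.

\begin{lemma}\label{lem:forms}\mbox{}
\begin{enumerate}
\item For $s\in\Sigma$, the stalk $\bO_{\Sigma,s}$ is the direct sum of $\bO_{C,p(s)}$ and a contractible dg module over $\bO_{C,p(s)}$.
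\item The map $H\otimes\Lambda^{<d}\to R$ is bijective, and $R\cong H^\bullet(\Sigma,\OO_\Sigma)$ as graded $H$-algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The divisor $\Sigma_j$ is smooth over $C$, and its equation involves only the factors $C$ and $C^{(d_j)}$. So there are coordinates $(z,y_1,\dots,y_d)$ centered at $s$, with $z$ a coordinate on $C$, in which the $\Sigma_j$ through $s$ are hyperplanes $\{y_i=0\}$. Put $\mu_t(z,y)=(z,ty)$ and $\eta=\sum_i\bar y_i\,\partial/\partial\bar y_i$. The operator
\[
h(\omega)=\int_0^1\mu_t^*(\iota_\eta\omega)\,\frac{dt}{t}
\]
is a homotopy between the identity and the projection $\mu_0^*$ onto $\bO_{C,p(s)}$. It is linear over $\bO_{C,p(s)}$ in the graded sense. It descends to $\bO_{\Sigma,s}$, because $\mu_t$ preserves each hyperplane. This proves (1).

(2) For $\omega\in V$, let $\omega^{(0)}$ be the form $\omega$ on $C$. Let $\omega^{(j)}$ be the form on $C^{(d_j)}$ whose pullback to $C^{d_j}$ is $\sum_i\pr_i^*\omega$. The universal divisor in $C\times C^{(d_j)}$ is isomorphic to $C\times C^{(d_j-1)}$, and on it $\omega^{(j)}-\omega^{(0)}$ is pulled back from $C^{(d_j-1)}$. So a product of $d_j$ such forms vanishes on $\Sigma_j$. Consequently
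\begin{equation}\label{eq:rel}
\prod_{j=1}^k\prod_{i=1}^{d_j}\big(\omega_{j,i}^{(j)}-\omega_{j,i}^{(0)}\big)=0\quad\text{in }R
\end{equation}
for all $\omega_{j,i}\in V$. Expanding \eqref{eq:rel}, we see that the image of $\Lambda^d$ in $R$ lies in that of $V\otimes\Lambda^{d-1}$. Thus $H\otimes\Lambda^{<d}\to R$ is surjective.

By (1), $\bO_\Sigma$ is a resolution of the constant sheaf $\C$. This gives maps
\[
R\longrightarrow H^\bullet(\Sigma,\C)\longrightarrow H^\bullet(\Sigma,\OO_\Sigma).
\]
Their composite with the surjection $H\otimes\Lambda\to R$ is restriction from $C\times Y$. This is an algebra homomorphism, and it is bijective on $H\otimes\Lambda^{<d}$ by Lemma \ref{lem:sigma}. Both assertions of (2) follow.
\end{proof}

\section{The Kodaira--Spencer algebra of $\Q$}

We use the derived global sections of a sheaf $\mc G$ of nonnegatively graded dg Lie algebras on a space $X$. Applying the Thom--Whitney totalization to the sections of the Godement resolution gives a dg Lie algebra $R\Gamma(X,\mc G)$, whose cohomology is the hypercohomology of $\mc G$; see \cite{NA}, \cite{HS}. There is a morphism $\Gamma(X,\mc G)\to R\Gamma(X,\mc G)$. A continuous map $f:X\to X'$ and a morphism $\mc G'\to f_*\mc G$ induce a morphism $R\Gamma(X',\mc G')\to R\Gamma(X,\mc G)$. All these induce the usual maps on cohomology. In particular, $KS_X$ is quasi-isomorphic to $R\Gamma(X,T_X)$ for a complex manifold $X$.

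Let $\mc L=\mc A_C^{0,\bullet}(\fa)$ be the Dolbeault resolution of $\fa$, and put $L=\Gamma(C,\mc L)$. By \eqref{eq:one}, $L$ is a dg Lie subalgebra of $KS_{\PP(E)}$, and the inclusion is a quasi-isomorphism. The bracket of $\mc L$ differentiates coefficients only in the holomorphic direction, so it is bilinear over $\bO_C$. Thus $\mc L$ is a sheaf of dg Lie algebras over $\bO_C$, and $L$ is a dg Lie algebra over $H$.

\begin{theorem}\label{thm:KS}
The dg Lie algebra $KS_\Q$ is quasi-isomorphic to $L\otimes_HH^\bullet(\Sigma,\OO_\Sigma)$. If $k=1$, the latter is $L\otimes\bigwedge^{\leq d-1}V$.
\end{theorem}

\begin{proof}
The inverse image $p^{-1}\fa$, taken as a sheaf of vector spaces, is a sheaf of Lie algebras on $\Sigma$. A germ of $q_*p^{-1}\fa$ at a point of $Y$ is a section of $\fa$ near the support of the corresponding divisor. So by Lemma \ref{lem:alpha} the composite
\[
q_*p^{-1}\fa\longrightarrow q_*p^*\fa\xrightarrow{\ \alpha\ }\phi_*T_\Q
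\]
is a morphism of sheaves of Lie algebras. By extension of scalars we also obtain a sheaf of dg Lie algebras
\[
\mc G=p^{-1}\mc L\otimes_{p^{-1}\bO_C}\bO_\Sigma .
\]
By Lemma \ref{lem:forms}(1), the map $p^{-1}\mc L\to\mc G$ is a quasi-isomorphism. Hence so is $p^{-1}\fa\to\mc G$. The elements of $R$ are closed, so $L\otimes_HR\to\Gamma(\Sigma,\mc G)$ is a morphism of dg Lie algebras. We arrive at a chain of morphisms of dg Lie algebras
\begin{equation}\label{eq:chain}
\begin{split}
L\otimes_HR\longrightarrow R\Gamma(\Sigma,\mc G)&\xleftarrow{\ \sim\ }R\Gamma(\Sigma,p^{-1}\fa)\\
&\xleftarrow{\ \sim\ }R\Gamma(Y,q_*p^{-1}\fa)\longrightarrow R\Gamma(\Q,T_\Q).
\end{split}
\end{equation}
The third arrow is a quasi-isomorphism because $q$ is finite. The chain defines a morphism in the homotopy category of dg Lie algebras, and it remains to prove that this morphism is bijective on cohomology. By Theorem \ref{thm:push}, this amounts to the bijectivity of the composite
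\[
\gamma:H^\bullet(L\otimes_HR)\longrightarrow H^\bullet(\Sigma,p^{-1}\fa)\longrightarrow H^\bullet(\Sigma,p^*\fa).
\]

On $C\times Y$ form $\widetilde{\mc G}=\pr_C^{-1}\mc L\otimes_{\pr_C^{-1}\bO_C}\bO_{C\times Y}$. The homotopy used in Lemma \ref{lem:forms}(1) shows that it resolves $\pr_C^{-1}\fa$. It maps to $\mc G$ by restriction. It also maps to the Dolbeault complex of $\pr_C^*\fa$ by the wedge product, and this map extends the inclusion $\pr_C^{-1}\fa\subset\pr_C^*\fa$. It follows that the composite
\[
H^\bullet(C,\fa)\otimes\Lambda=H^\bullet(L\otimes\Lambda)\longrightarrow H^\bullet(L\otimes_HR)\xrightarrow{\ \gamma\ }H^\bullet(\Sigma,p^*\fa)
\]
is the K\"unneth isomorphism followed by restriction to $\Sigma$. On $H^\bullet(C,\fa)\otimes\Lambda^{<d}$ this composite is bijective, by Lemma \ref{lem:sigma}. So is its first arrow, because $L\otimes\Lambda^{<d}\to L\otimes_HR$ is an isomorphism of complexes by Lemma \ref{lem:forms}(2). Hence $\gamma$ is bijective.

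Finally, $R\cong H^\bullet(\Sigma,\OO_\Sigma)$. If $k=1$, then $\Sigma\cong C\times C^{(d-1)}$ over $C$, so $R\cong H\otimes\bigwedge^{\leq d-1}V$ as an $H$-algebra.
\end{proof}

\section{On the deformations of $\Q$}

\subsection{The Kuranishi space}
In this section we assume that $k=1$ or $d\geq3$; this excludes only $\bd=(1,1)$. Put
\[
Z=\begin{cases}C^{(d-1)}&\text{if }k=1,\\ Y&\text{if }k\geq2,\end{cases}
\qquad\qquad\Lambda_Z=H^\bullet(Z,\OO_Z).
\]
In both cases $\Sigma\subset C\times Z$, with equality for $k=1$. If $d\geq2$, then $\dim\Lambda_Z^1=kg$.

The pair $(C,E)$ has unobstructed deformations, with tangent space $H^1(C,At(E))$, and this space surjects onto $H^1(C,\fa)$. So there is a family $(\mc C,\mc E)$ deforming $(C,E)$ over a small ball $B$ whose Kodaira--Spencer map $T_0B\to H^1(C,\fa)$ is bijective. Then $\mc X=\PP(\mc E)\to B$ is the Kuranishi family of $\PP(E)$.

Let $\mc K\to B$ be the complex space representing the functor that sends $S\to B$ to
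\begin{equation}\label{eq:K}
\big\{\theta\in H^0(\mc X_S,T_{\mc X_S/S})\otimes\Lambda_Z^1\ :\ [\theta,\theta]=0\text{ in }H^0(\mc X_S,T_{\mc X_S/S})\otimes\Lambda_Z^2\big\}.
\end{equation}
To see that it exists, represent the derived direct image of $T_{\mc X/B}$ by a matrix $m:\OO_B^{h^0(\fa)}\to\OO_B^{h^1(\fa)}$ with $m(0)=0$. Then $\mc K$ is the subspace of $B\times(H^0(C,\fa)\otimes\Lambda^1_Z)$ defined by $m(b)\theta=0$ and by the equations $[\theta,\theta]=0$, which are quadratic in $\theta$. In particular,
\begin{equation}\label{eq:TK}
T_0\mc K=H^1(C,\fa)\oplus H^0(C,\fa)\otimes\Lambda_Z^1 .
\end{equation}
For $k=1$ and $d\geq2$, a basis of $V=\Lambda_Z^1$ turns $\theta$ into a tuple $(\theta_1,\dots,\theta_g)$. Since $\Lambda_Z^2$ is $0$ for $d=2$ and $\bigwedge^2V$ for $d\geq3$, the space $\mc K$ is the one described in Theorem \ref{thm:B}.

\begin{theorem}\label{thm:Kur}
The Kuranishi space of $\Q$ is isomorphic to the germ $(\mc K,0)$.
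\end{theorem}

\begin{proof}
A dg Lie algebra $M$ defines a functor $\mathrm{Def}_M$ on local Artin $\C$-algebras $(A,\mathfrak m)$. Its value is the set of Maurer--Cartan elements of $M^1\otimes\mathfrak m$ modulo the gauge group $\exp(M^0\otimes\mathfrak m)$. This functor is invariant under quasi-isomorphisms. For $M=KS_X$ it is the deformation functor of $X$, and the completed local ring of the Kuranishi space is a hull for it; see \cite{GM}, \cite{Man2}.

We claim that $\mathrm{Def}_{KS_\Q}\cong\mathrm{Def}_{L\otimes\Lambda_Z}$. For $k=1$ this is immediate from Theorem \ref{thm:KS}. For $k\geq2$ and $d\geq3$, Lemma \ref{lem:forms}(2) shows that $L\otimes\Lambda\to L\otimes_HR$ is bijective in degrees at most two. These are the only degrees that enter the definition of the functor, so the claim holds in this case too.

An element of degree one of $L\otimes\Lambda_Z\otimes\mathfrak m$ is a sum $\beta+\theta$, with $\beta\in L^1\otimes\mathfrak m$ and $\theta\in L^0\otimes\Lambda_Z^1\otimes\mathfrak m$. As $L^2=0$, the Maurer--Cartan equation splits into
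\[
\db\theta+[\beta,\theta]=0,\qquad[\theta,\theta]=0 .
\]
The gauge group is $\exp(L^0\otimes\mathfrak m)$. The element $\beta$ defines a deformation $X_A$ of $\PP(E)$. Since $L\subset KS_{\PP(E)}$ is a quasi-isomorphism, $\beta\mapsto X_A$ is an equivalence of groupoids, and the kernel of $\db+[\beta,\,\cdot\,]$ on $L^0\otimes A$ is the Lie algebra $H^0(X_A,T_{X_A/A})$. Therefore $\mathrm{Def}_{L\otimes\Lambda_Z}(A)$ is the set of isomorphism classes of pairs $(X_A,\theta)$, where
\[
\theta\in H^0(X_A,T_{X_A/A})\otimes\Lambda^1_Z
\]
vanishes on the closed fiber and satisfies $[\theta,\theta]=0$.

By \eqref{eq:K}, the formal germ of $\mc K$ at $0$ maps to this functor. By \eqref{eq:TK}, the map is bijective on tangent spaces. It is also smooth. Indeed, let $A'\to A$ be surjective, let $(X',\theta')$ be a pair over $A'$, and suppose that its restriction to $A$ is identified with the pair given by an $A$-point $(b,\theta)$ of $\mc K$. By the versality of $\mc X\to B$, there are a lift $b'$ of $b$ and an isomorphism $X'\cong\mc X_{b'}$ extending the given one. Transporting $\theta'$ along it gives the required $A'$-point.

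So $\widehat\OO_{\mc K,0}$ is a hull for the deformation functor of $\Q$. Hulls are unique up to isomorphism, and analytic germs with isomorphic completions are isomorphic \cite{Art}. This proves the theorem.
\end{proof}

\subsection{The Kuranishi family}
Let $g\geq2$. For $S\to B$, a subscript $S$ denotes the relative version of a construction for the family $(\mc C_S,\mc E_S)$.

We have $\mc A_k\supset\mc A_0(-\Sigma)$. So for an open set $U\subset Y_S$, the automorphisms of $p^*\mc E_S$ over $q^{-1}(U)$ act on chains of subsheaves. This action preserves the isomorphism classes of the quotients, and hence it is an action on $\phi^{-1}(U)$ over $U$. Its derivative is $-\alpha$. As $q$ is finite, any vector bundle $F$ of rank $r$ on $\Sigma_S$ is isomorphic to $p^*\mc E_S$ locally over $Y_S$. Regluing $\Q_S$ by the resulting cocycle gives a \emph{twisted Quot scheme} $\Q(F)\to Y_S$, which is smooth and proper over $S$.

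Take for $S$ a neighborhood of $0$ in $\mc K$. Since $g\geq2$, the coefficients of the universal element $\theta$ are trace-free endomorphisms of $\mc E_S$. Regard $\Lambda_Z^1$ as the space of antiholomorphic one-forms on the fixed manifold $Z$. Then $\theta$ is a closed form on $Z$ with values in $\mathrm{End}(\mc E_S)$, and $\theta\wedge\theta=\frac12[\theta,\theta]=0$. So $\theta$ is the connection form of a flat connection. Its holonomy, given by the convergent series of iterated integrals of $\theta$, is a homomorphism
\[
\rho:\pi_1(Z)\longrightarrow\mathrm{Aut}(\mc E_S)
\]
that is trivial at the origin. The family $Z_B\to B$ is topologically trivial, so $Z_S$ has a fiberwise universal cover $\widetilde Z_S$ with group $\pi_1(Z)$. Pull back $\mc E_S$ to $\mc C_S\times_S\widetilde Z_S$ and divide by $\pi_1(Z)$, acting through $\rho$. Let $F_\theta$ be the restriction of the resulting vector bundle to $\Sigma_S\subset\mc C_S\times_SZ_S$.

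\begin{theorem}\label{thm:family}
For $g\geq2$, the family $\Q(F_\theta)\to(\mc K,0)$ is the Kuranishi family of $\Q$.
\end{theorem}

\begin{proof}
We first compute its Kodaira--Spencer map. By Theorem \ref{thm:push} we have $H^1(\Q,T_\Q)=H^1(\Sigma,p^*\fa)$. By the K\"unneth formula for $k=1$, and by Lemma \ref{lem:sigma} for $k\geq2$, pullback and cup product identify this space with the right side of \eqref{eq:TK}.

Consider a tangent vector in the first summand of \eqref{eq:TK}. Along it the family is the relative Quot scheme of a first order deformation of $(C,E)$. Choose distinct points $c_0,\dots,c_d$ of $C$ and put $U_i=C\setminus\{c_i\}$. The deformation of $(C,E)$ is given by a cocycle $a_{ij}\in At(E)(U_i\cap U_j)$. The sets $Y_{U_i}$ cover $Y$, and the deformation of $\Q$ is obtained by gluing the trivial deformations of the $\phi^{-1}(Y_{U_i})$ by means of $\pm\alpha(a_{ij})$. As $q^{-1}(Y_{U_i})\subset p^{-1}(U_i)$, its class is $\pm p^*[a_{ij}]$.

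Next consider a tangent vector $\theta$ in the second summand. To first order, $\rho$ is given, up to sign, by the periods of $\theta$. So $F_\theta$ is the deformation of $p^*E$ whose class in $H^1(\Sigma,p^*ad(E))$ is $\pm\theta$. Since the derivative of the regluing action is $-\alpha$, the class of $\Q(F_\theta)$ is $\pm\theta$ as well.

Thus the Kodaira--Spencer map is bijective. A classifying map from $(\mc K,0)$ to the Kuranishi space therefore induces a surjection of completed local rings. These rings are isomorphic by Theorem \ref{thm:Kur}, and a surjective endomorphism of a Noetherian ring is injective. Hence the classifying map is an isomorphism of germs.
\end{proof}

\subsection{Obstructions}\label{sec:obs}

\begin{corollary}\label{cor:obs}
Let $d\geq2$.
\begin{enumerate}
\item If $g=0$, then $\Q$ is unobstructed.
\item If $g=1$, then $\Q$ is unobstructed if and only if $h^0(C,at(E))=\gcd(r,\deg E)$.
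\item If $g\geq2$, then $\Q$ is unobstructed if and only if $E$ is simple. Otherwise its Kuranishi space is reducible.
\end{enumerate}
\end{corollary}

\begin{proof}
If $g=0$, then $\Lambda_Z^1=0$ and $\mc K=B$.

Let $g\geq2$, so that $H^0(C_b,at(E_b))=H^0(C_b,ad(E_b))$. If $E$ is simple, then $\mc K=B$. For any $E$, the bundle $E_b$ is stable for $b$ in a dense open subset of $B$ \cite[Proposition 2.6]{NR}. Over that subset $\mc K$ coincides with the zero section $B\times\{0\}$, so the zero section is an irreducible component of $\mc K$. If $E$ is not simple, choose nonzero elements $a\in H^0(C,ad(E))$ and $v\in\Lambda_Z^1$. The line spanned by $(0,a\otimes v)$ lies in $\mc K$ and not in the zero section. So the germ $(\mc K,0)$ is reducible.

Let $g=1$ and $n=\gcd(r,\deg E)$. By Atiyah's classification \cite{Ati}, for $b$ in a dense open set $B^\circ\subset B$ the bundle $E_b$ is a direct sum of $n$ non-isomorphic stable bundles of the same slope. It then has a flat projective connection for which its endomorphisms are parallel. Hence $H^0(C_b,at(E_b))$ is abelian of dimension $n$, and $\mc K$ is a vector bundle of rank $kn$ over $B^\circ$.

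If $h^0(C,\fa)=n$, the spaces $H^0(C_b,at(E_b))$ form a vector bundle over $B$. Its bracket vanishes by continuity, so $\mc K$ is smooth. Otherwise $h^0(C,\fa)>n$. Then $\dim T_0\mc K>\dim B+kn$, while $\mc K$ has dimension $\dim B+kn$ at points arbitrarily close to $0$. So $\mc K$ is singular at $0$.
\end{proof}

\begin{corollary}\label{cor:notquot}
Let $k=1$, $d\geq3$ and $g\geq2$. The fiber of the Kuranishi family over a point $(b,\theta)$ near the origin is isomorphic to some $\Q(E',d')$, with $E'$ of rank at least two on a curve $C'$, if and only if $\theta=0$. In particular, all small deformations of $\Q$ are such Quot schemes if and only if $E$ is simple.
\end{corollary}

\begin{proof}
The fiber over $(b,0)$ is $\Q(E_b,d)$. Let $\theta\neq0$. The $\theta_i$ commute with one another, hence with $\rho$. So they descend to trace-free endomorphisms of $F_\theta$, and these induce vector fields on the fiber. By the injectivity of $\alpha$, one of these vector fields is nonzero. The Kuranishi family is complete at all points near the origin \cite{Kur}, and $\theta\neq0$ is an open condition. Therefore every small deformation of this fiber has a nonzero vector field.

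Suppose that the fiber is $\Q(E',d')$. Comparing first Betti numbers shows that $C'$ has genus $g$. Deform $E'$ to a stable bundle $E''$. By \eqref{eq:coh}, the variety $\Q(E'',d')$ has no nonzero vector fields, which is a contradiction. The last assertion follows because $\mc K$ has points with $\theta\neq0$ arbitrarily close to the origin exactly when $E$ is not simple.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $k=1$, $d\geq 2$ and $g\geq2$, and let $E$ be polystable. Then $KS_\Q$ is formal, and the Kuranishi space is the germ at $0$ of the quadratic cone
\[
\big\{(\beta,\theta)\in H^1(C,at(E))\oplus H^0(C,ad(E))\otimes V\ :\ [\beta,\theta]=0,\ [\theta,\theta]=0\big\},
\]
where the second equation is omitted if $d=2$. If $E=\OO_C^{\oplus r}$ and $d\geq3$, this cone is $\C^{3g-3}\times\mc N$, with
\[
\mc N=\big\{(\beta_1,\dots,\beta_g,\theta_1,\dots,\theta_g)\in\mathfrak{sl}_r^{\,2g}\ :\ [\beta_i,\theta_j]=[\theta_i,\theta_j]=0\ \text{for all }i,j\big\}.
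\]
Up to smooth factors, every singularity of $\mathrm{Hilb}^r(\mathbb A^g)$ occurs on $\mc N$ arbitrarily close to $0$.
\end{corollary}

\begin{proof}
The group $\mathrm{Aut}(E)$ is reductive. Let $\mc H\subset L^1$ be the space of harmonic forms for metrics invariant under a maximal compact subgroup. Then $\mc H$ is stable under $H^0(L)=H^0(C,ad(E))$. So $H^0(L)\oplus\mc H$ is a subalgebra of $L$ with zero differential, and its inclusion is a quasi-isomorphism. By Theorem \ref{thm:KS}, $KS_\Q$ is formal. The Kuranishi space of a formal dg Lie algebra $M$ is the cone $\{x\in H^1(M):[x,x]=0\}$; see \cite{GM}. This is the cone in the statement. For $E$ trivial we have $H^1(C,\fa)=H^1(C,T_C)\oplus\mathfrak{sl}_r\otimes V$, and $\mathfrak{sl}_r$ acts trivially on the first summand. This gives $\C^{3g-3}\times\mc N$.

Replacing $\mathfrak{sl}_r$ by $\mathfrak{gl}_r$ multiplies $\mc N$ by $\C^{2g}$. Let $\mc U$ be the scheme of commuting tuples $(\theta_1,\dots,\theta_g)$ in $\mathfrak{gl}_r$ that admit a cyclic vector. After any base change, the commutant of such a tuple is the algebra it generates, which is locally free of rank $r$. So the part of $\mc N\times\C^{2g}$ over $\mc U$ is a vector bundle over $\mc U$. The pairs consisting of such a tuple and a cyclic vector form a scheme that is smooth and surjective over $\mc U$, and is a principal $\mathrm{GL}_r$-bundle over $\mathrm{Hilb}^r(\mathbb A^g)$. Thus every singularity of the Hilbert scheme occurs on $\mc N$ up to smooth factors. Since $\mc N$ is a cone, it occurs arbitrarily close to $0$.
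\end{proof}

For example, Jelisiejew \cite{Jel} proved that $\mathrm{Hilb}^r(\mathbb A^{16})$ is non-reduced for some $r$. For that $r$, any curve of genus $16$ and any $d\geq3$, the Kuranishi space of $\Q(\OO_C^{\oplus r},d)$ is therefore non-reduced.

\begin{remark}
Theorem \ref{thm:KS} also governs the nested scheme with $\bd=(1,1)$. There the relation \eqref{eq:rel} has degree two and alters the Maurer--Cartan equation, which is why that case was left out of this section. Our results concern small deformations. We do not know whether, for $d,g\geq 2$, every smooth projective limit of Quot schemes is locally isomorphic to a Quot scheme over a symmetric product, as the twisted Quot schemes are.
\end{remark}

\end{document}
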